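\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Optimal logarithmic stability for an immersed body\\ in a stationary Stokes fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\begin{document}
\maketitle

\begin{abstract}
We prove that one boundary measurement determines a $C^{k,\alpha}$ body, $k\ge1$, immersed in a Stokes fluid with stability of single log type, in every dimension. If the shear stress on the body is nondegenerate, the rate is $|\log\epsilon|^{-(k+\alpha)}$, and no choice of boundary data gives a better one. The main tool is a doubling inequality for the Stokes system at a $C^{1,\alpha}$ no-slip boundary.
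\end{abstract}
{\bf Mathematics Subject Classification:} Primary 35R30. Secondary 35B60, 35Q35, 76D07.\\
{\bf Keywords:} inverse problems, Stokes system, doubling inequality, stability estimates.

\section{Introduction.}
Let a body $D$ lie at rest in a container $\Omega\subset\R^n$, $n\ge2$, filled with a fluid of unit viscosity. The velocity and the pressure solve
\begin{equation}\label{stokes}
\left\{\begin{array}{rll}
\dive\sigma(u,p)&=0&\text{in }\Omega\setminus\overline D,\\
\dive u&=0&\text{in }\Omega\setminus\overline D,\\
u&=g&\text{on }\partial\Omega,\\
u&=0&\text{on }\partial D,
\end{array}\right.
\end{equation}
where $\sigma(u,p)=\nabla u+\nabla u^T-p\,\mathbb I$. We prescribe one datum $g$, measure the force $\sigma(u,p)\nu$ on a portion $\Gamma$ of $\partial\Omega$, and ask how an error $\epsilon$ in the measurement affects $D$.

Uniqueness was proved in \cite{ACFKO}. Ballerini \cite{Ba} obtained the rate $(\log|\log\epsilon|)^{-\beta}$ for $C^{2,\alpha}$ bodies and $n=2,3$, and extended it to the Navier--Stokes equations in \cite{Ba2}. The same rate holds for cavities and rigid inclusions in elasticity \cite{MR1,MR2}. For scalar equations a single logarithm suffices \cite{ABRV} and cannot be avoided \cite{Al,DR}. As pointed out in \cite{Ba}, what is missing for systems is a counterpart of the boundary doubling inequalities of \cite{AE,KN}.

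In the plane, such inequalities are now known for clamped plates with $C^{6,\alpha}$ boundary \cite{ARV,MRV2}, and they yield log stability for rigid inclusions \cite{MRV1}. They apply to the stream function of a planar Stokes flow, but their proof uses conformal maps. For $n\ge3$ we know of no improvement on the log-log rate for \eqref{stokes}.

We prove log stability for $C^{1,\alpha}$ bodies in all dimensions (Theorem \ref{main}). Under a nondegeneracy condition we find the exact rate (Theorems \ref{sharp} and \ref{lower}); in the class of \cite{Ba} it is $|\log\epsilon|^{-(2+\alpha)}$. The overall scheme comes from \cite{ABRV,Ba}, and there are three new steps.
\begin{enumerate}
\item {\it A doubling inequality at the boundary.} A Carleman estimate in a very thin layer shows that the doubling index at scale $r$ grows more slowly than any power of $1/r$. At a small scale it is then so small, compared with the flatness of the boundary, that a half-space Carleman estimate applies. We borrow the displacement of the center of the balls from \cite{KN}, and the subtraction of Taylor polynomials from \cite{Sa}.
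\item {\it A sharp estimate of continuation from Cauchy data.} At distance $\delta$ from the bodies, the difference of two flows gains a factor $\epsilon^{c\delta}$. We obtain this from the classical holomorphic extension of biharmonic functions along lines.
\item {\it A matching lower bound.} We replace the counting argument of \cite{Ma,DR} with the Borsuk--Ulam theorem, as is done for nonlinear widths in \cite{DHM}.
\end{enumerate}
Section 2 contains the hypotheses and the results. In Section 3 we deduce the stability estimates from three propositions. These are proved in Section 4, together with the doubling inequality, and in Section 5. Section 6 proves the lower bound.

\section{The stability result.}
\subsection{Notations and definitions.}
We write $x=(x',x_n)$, $\R^n_+=\{x_n>0\}$, $B_r=B_r(0)$ and $B_r^+=B_r\cap\R^n_+$. Balls in $\R^{n-1}$ are denoted by $B'_r$, and the Hausdorff distance by $d_{\mathcal H}$. The symbol $\|\cdot\|_S$ is the $L^2$ norm over the part of $S$ where the function is defined. Velocities are extended by zero inside the bodies. We fix an integer $k\ge1$ and $\alpha\in(0,1)$, and set
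\[m=k+\alpha.\]
\begin{definition}
A portion of the boundary of an open set $E$ is of class $C^{k,\alpha}$ with constants $\rho_0,M_0$ if each of its points is the origin of Cartesian coordinates in which $E\cap B_{\rho_0}=\{x\in B_{\rho_0}:x_n>\varphi(x')\}$, where $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $\|\varphi\|_{C^{k,\alpha}(B'_{\rho_0})}\le M_0$. We call these coordinates \emph{adapted}. The Lipschitz class is defined with the $C^{0,1}$ norm and without the condition on $\nabla\varphi(0)$.
\end{definition}

\subsection{A priori information.}
(1) {\it The domain.} $\Omega$ is a bounded domain with $|\Omega|\le M_1$. Its boundary is connected and Lipschitz with constants $\rho_0,M_0$. The open set $\Gamma\subset\partial\Omega$ contains $\partial\Omega\cap B_{\rho_0}(P_0)$ for some $P_0\in\partial\Omega$.

\noindent(2) {\it The obstacles.} $D\subset\Omega$ is open and nonempty, $\dist(D,\partial\Omega)\ge\rho_0$, and $\Omega\setminus\overline D$ is connected. The portion $\partial D$ of its boundary is of class $C^{k,\alpha}$ with constants $\rho_0,M_0$.

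\noindent(3) {\it The boundary data.} $g\not\equiv0$, $\int_{\partial\Omega}g\cdot\nu=0$ and $\|g\|_{H^{1/2}(\partial\Omega)}\le F\|g\|_{L^2(\partial\Omega)}$.

The \emph{a priori data} are $n,k,\alpha,\rho_0,M_0,M_1,F$. Unless otherwise stated, the positive constants $C,c$ depend only on them.

\subsection{The main results.}
Let $D_1,D_2$ satisfy (2), let $\Omega_i=\Omega\setminus\overline{D_i}$, and let $(u_i,p_i)$ solve \eqref{stokes} with $D=D_i$. Suppose that, for some $0<\epsilon\le1/2$,
\begin{equation}\label{error}
\|\sigma(u_1,p_1)\nu-\sigma(u_2,p_2)\nu\|_{H^{-1/2}(\Gamma)}\le\epsilon\|g\|_{H^{1/2}(\partial\Omega)}.
\end{equation}
\begin{theorem}[Stability]\label{main}
Under (1)--(3) and \eqref{error},
\[d_{\mathcal H}(\partial D_1,\partial D_2)\le C|\log\epsilon|^{-m/K}.\]
The constants $C$ and $K$ depend only on the a priori data, and $K$ does not depend on $k$.
\end{theorem}
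On $\partial D_1$ we have $|\nabla u_1|=|\partial_\nu u_1|$, and $\partial_\nu u_1$ is the shear stress.
\begin{theorem}[Sharp rate]\label{sharp}
Assume in addition that, for some $s_0>0$,
\begin{equation}\label{ND}
\sup_{\partial D_1\cap B_r(x)}|\partial_\nu u_1|\ge s_0\sup_{\Omega_1\cap B_r(x)}|\nabla u_1|
\qquad(x\in\partial D_1,\ 0<r\le\rho_0/2).
\end{equation}
Then $d_{\mathcal H}(\partial D_1,\partial D_2)\le C|\log\epsilon|^{-m}$, where $C$ depends only on the a priori data and $s_0$.
\end{theorem}
\begin{theorem}[Optimality]\label{lower}
Let $\Omega,\Gamma,g$ satisfy (1) and (3). Let $D_0\subset\subset\Omega$ be a nonempty smooth open set with $\Omega\setminus\overline{D_0}$ connected. For every small $\epsilon$ there are $D_1,D_2$ satisfying (2), with constants independent of $\epsilon$, such that \eqref{error} holds for a suitable choice of the pressures and
\[d_{\mathcal H}(\partial D_1,\partial D_2)\ge c|\log\epsilon|^{-m}.\]
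Here $c>0$ is independent of $\epsilon$, and $\partial D_i\to\partial D_0$ in $C^k$ as $\epsilon\to0$.
\end{theorem}
\begin{remark}
Put $b=\partial_\nu u_1$. Condition \eqref{ND} holds if $b$ does not vanish. For $k\ge2$ it holds whenever $|b|+|\nabla_{\partial D_1}b|>0$ on $\partial D_1$, since then both suprema are comparable to $|b(x)|+r$. Thus the shear stress may have zeros, as it must on a sphere in $\R^3$.

For example, take $D_0=B_1$, $\Omega=B_2$, $p=0$ and $u=(1-|x|^{-n})Ax$, with $A\ne0$ antisymmetric. Then $b=\pm nAx$ satisfies the last condition. For $k\ge2$ the condition persists, uniformly, for the bodies of Theorem \ref{lower}, because their flows are bounded in $C^{2,\alpha}$ near the body and converge to $u$. So Theorem \ref{sharp} is sharp within its own hypotheses.

We do not know whether the exponent $m$ holds without \eqref{ND}. The obstruction to our argument is the flow $(x_n^2-h^2)e_1$, which vanishes on two arbitrarily close planes. We also leave open the case of Lipschitz bodies.
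\end{remark}
The main tool is the following local result, which implies strong unique continuation at the boundary.
\begin{theorem}[Doubling inequality at the boundary]\label{doubling}
Let $\varphi(0)=0$, $\nabla\varphi(0)=0$, and let the $\alpha$-H\"older seminorm of $\nabla\varphi$ on $B_1'$ be at most $1/10$. Let $(u,p)\in H^1\times L^2$ solve the Stokes system in $E=\{x\in B_1:x_n>\varphi(x')\}$, with $u=0$ on the graph. If $\|\nabla u\|_{B_1}\le\Theta\|\nabla u\|_{B_{1/2}}$, then
\[\|\nabla u\|_{B_{2r}}\le C\|\nabla u\|_{B_r}\qquad(0<r\le1/2),\]
where $C$ depends only on $n,\alpha,\Theta$.
\end{theorem}

\subsection{Classical estimates.}
We recall some facts about the system
\begin{equation}\label{inhom}
-\Delta v+\nabla q=f_0+\dive f_1,\qquad \dive v=f_2.
\end{equation}

(R1) {\it Solvability} \cite[Ch.~III, IV]{Ga}. In a bounded Lipschitz domain, the solution of the Dirichlet problem with $f_2=0$ is bounded in $H^1\times L^2/\R$ by the $H^{-1}$ norm of the force and the $H^{1/2}$ norm of the boundary datum. The constant depends only on the Lipschitz constants and the volume. In $\R^n_+$, \eqref{inhom} has a unique solution with zero trace and $\nabla v,q\in L^2$. By Hardy's inequality it satisfies $\|(\nabla v,q)\|\le C\|(x_nf_0,f_1,f_2)\|$.

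(R2) {\it Boundary regularity} \cite{GM}. Let $v$ vanish on the part of a $C^{k,\alpha}$ boundary that lies in $B_{2r}$, with $r$ small. If $f_0=0$, then
\[\|\nabla v\|_{B_r}\le C\big(r^{-1}\|v\|_{B_{2r}}+\|(f_1,f_2)\|_{B_{2r}}\big).\]
If all $f_j$ vanish and $0$ is a boundary point, the scale invariant $C^{k-1,\alpha}$ norm of $(\nabla v,q-q(0))$ in $B_r$ is at most $Cr^{-n/2}\|\nabla v\|_{B_{2r}}$.

(R3) {\it Propagation of smallness} \cite{LNW,ARRV}. Solutions of the homogeneous system are biharmonic. A biharmonic $V$ satisfies the three spheres inequality $\|V\|_{B_{r_2}}\le C\|V\|_{B_{r_1}}^\theta\|V\|_{B_{r_3}}^{1-\theta}$, with $C$ and $\theta\in(0,1)$ depending on the ratios of the radii. Iteration gives the following. Let $V$ be biharmonic in $O$ with $\|V\|_O\le1$, and let $O'\subset O$ be connected and at distance at least $s$ from $\partial O$. Then
\[\sup_{O'}|\nabla^jV|\le C\|V\|_{B_s(x)}^\theta\qquad(x\in O'),\]
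where $C,\theta$ depend only on $n,j,s$ and a bound for $|O|$. The sets $\Omega_i^s=\{x\in\Omega_i:\dist(x,\partial\Omega_i)>s\}$ are connected for $s\le c$ \cite[Proposition 5.5]{ARRV}.

(R4) {\it Vertical shifts.} Let $(u,p)$ solve the homogeneous system and let $|\nabla h|\le\eta\le1$. Changing variables in the weak formulation shows that $(\hat u,\hat p)(x)=(u,p)(x',x_n+h(x'))$ solves \eqref{inhom} with $f_0=0$ and $|f_1|+|f_2|\le C\eta|(\nabla\hat u,\hat p)|$. For a Lipschitz cutoff $\chi\ge0$, the pair $(\chi\hat u,\chi\hat p)$ then solves \eqref{inhom} with
\[|f_0|\le C|\nabla\chi||(\nabla\hat u,\hat p)|,\qquad
|f_1|+|f_2|\le C\eta\chi|(\nabla\hat u,\hat p)|+C|\nabla\chi||\hat u|.\]

\section{Proof of Theorems \ref{main} and \ref{sharp}.}
We normalize $\|g\|_{H^{1/2}(\partial\Omega)}=1$ and put
\begin{gather*}
w=u_1-u_2,\qquad d=d_{\mathcal H}(\partial D_1,\partial D_2),\qquad L=|\log\epsilon|,\\
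\delta(x)=\dist(x,D_1\cup D_2),\qquad\Sigma=\partial(D_1\cup D_2).
\end{gather*}
Since the diameter of $\Omega$ is bounded a priori, we may assume that $\epsilon$ is small. We may also assume $d>0$. By (R1) and (R2), $u_i$ is bounded in $H^1(\Omega)$. Moreover, $\nabla u_i$ and the normalized pressure are bounded in $C^{k-1,\alpha}$ on the part of $\Omega_i$ at distance at least $\rho_0/4$ from $\partial\Omega$.

\begin{proposition}[Finite order of vanishing]\label{order}
For each $t>0$ there is $c_t>0$ such that $\|\nabla u_i\|_B\ge c_t$ for every ball $B\subset\Omega_i$ of radius $t$. There is $K$, independent of $k$, such that for $x\in\partial D_i$ and $0<r\le R\le\rho_0/2$,
\[\int_{B_r(x)}|\nabla u_i|^2\ge cr^K,\qquad
\sup_{B_R(x)}|\nabla u_i|\le C\Big(\frac Rr\Big)^K\sup_{B_r(x)}|\nabla u_i|.\]
\end{proposition}

\begin{proposition}[Preliminary estimate of continuation]\label{rough}
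We have
\begin{equation}\label{energy}
\int_{D_2\setminus D_1}|\nabla u_1|^2+\int_{D_1\setminus D_2}|\nabla u_2|^2\le C\sup_\Sigma|w|,
\end{equation}
and $d\to0$ as $\epsilon\to0$, uniformly under the a priori information. There is also $\rho_1\in(0,\rho_0/8)$ with the following property. For small $\epsilon$, in coordinates adapted to either body, both $\Omega_i$ coincide in $B_{4\rho_1}$ with epigraphs $\{x_n>\varphi_i(x')\}$, where
\[\|\varphi_i\|_{C^{k,\alpha}}\le C,\qquad|\nabla\varphi_i|\le1/10,\qquad|\varphi_1-\varphi_2|\le Cd.\]
\end{proposition}

\begin{proposition}[Sharp estimate of continuation]\label{decay}
For all $J\ge1$ and $N\ge0$ there are $y_0,\epsilon_0,c,C>0$ such that the following holds for $\epsilon\le\epsilon_0$. Let $V=\nabla^jw$ with $0\le j\le k+1$, let $d^J\le\delta(x)\le y_0$, and let $A\ge\epsilon^c$. Suppose that
\[|V(\bar x)|\le A\Big(1+\frac{|\bar x-x|}{\delta(x)}\Big)^N
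\quad\text{whenever }|\bar x-x|\le\frac{\rho_1}4,\ \ \delta(\bar x)\ge\frac{\delta(x)}8.\]
Then $|V(x)|\le CAe^{-c\delta(x)L}$.
\end{proposition}

Write $h=\varphi_2-\varphi_1$. There are coordinates adapted to $D_1$ in which
\begin{equation}\label{gap}
|h(0)|\ge d.
\end{equation}
Indeed, if $d$ is attained at a point of $\partial D_1$, take that point as the origin. If it is attained at a point of $\partial D_2$, take a nearest point of $\partial D_1$.

\begin{proof}[Proof of Theorem \ref{main}.]
Take adapted coordinates at a point of $\Sigma$. Since $\max_i\varphi_i(0)=0$, we have $y/2\le\delta(ye_n)\le y$ for small $y>0$. Interior estimates for the $C^\alpha$ functions $\nabla^ku_i$ give $|\nabla^{k+1}w|\le C\delta^{\alpha-1}$. By Proposition \ref{decay} with $J=K+1$ and $N=0$,
\[|\nabla^{k+1}w(ye_n)|\le Cy^{\alpha-1}e^{-cyL}\qquad(2d^J\le y\le y_0),\]
and $|\nabla^jw(y_0e_n)|\le Ce^{-cL}$ for $j\le k$. Taylor's formula at $y_0e_n$ yields
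\[|w(0)|\le Ce^{-cL}+C\int_0^{2d^J}y^{m-1}dy+C\int_0^\infty y^{m-1}e^{-cyL}dy\le C(d^{K+1}+L^{-m}).\]
This bounds $\sup_\Sigma|w|$.

By \eqref{gap}, one of the bodies contains a ball of radius $d/2$ centered on the boundary of the other. Proposition \ref{order} and \eqref{energy} then give
\[cd^K\le C(d^{K+1}+L^{-m}).\]
Since $d$ is small when $\epsilon$ is, we conclude that $d^K\le CL^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}.]
Let $\rho=d^{1/m}$. We suppose $\rho L\ge\Lambda$ and reach a contradiction. We shall choose first a small $t>0$, then a large $\Lambda$, and finally $\epsilon$ so small that $d/\rho=d^{1-1/m}$ is much smaller than $t$. Constants may depend on $s_0$, and they depend on $t$ only where indicated.

{\bf Step 1.} {\it Comparison of the two flows.} Use the coordinates of \eqref{gap} and normalize $p_1(0)=0$. Interpolation gives $|\nabla h|\le Cd/\rho$, so $|h|\ge d/2$ on $B'_{2c_0\rho}$ for some small $c_0>0$. Let $a=\sup_{B_\rho}|\nabla u_1|$. By Proposition \ref{order} and (R2), $a\ge c\rho^K$ and
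\[|\nabla u_1|+|p_1|\le Ca(r/\rho)^K\quad\text{in }\Omega_1\cap B_{2r},\qquad\rho\le r\le\rho_1.\]
In $\Omega_2\cap B_{\rho_1}$ define
\[z(x)=u_1(x',x_n-h(x'))-u_2(x),\qquad y(x)=x_n-\varphi_2(x').\]
Then $z=0$ where $y=0$. By (R4), $z$ solves \eqref{inhom} with $f_0=0$ and $|f_1|+|f_2|\le C(d/\rho)a(r/\rho)^K$ in $B_r$. In $\Omega_1\cap\Omega_2\cap B_r$ we also have
\begin{equation}\label{zw}
z-w=-\int_0^{h(x')}\partial_nu_1(x-se_n)\,ds,\qquad|z-w|\le Cda(r/\rho)^K.
\end{equation}

{\bf Step 2.} {\it A relative bound for $z$.} Let $N=K+m$ and
\[X=da+\sup_{\rho\le r\le\rho_1}(\rho/r)^Nr^{-n/2}\|z\|_{B_r}.\]
Let $\rho\le r\le r_2$, where $r_2\le\rho_1/8$ is a small constant. The first estimate of (R2) and the Poincar\'e inequality on vertical segments give
\begin{equation}\label{thin}
r^{-n/2}\|z\|_{B_r\cap\{y<2tr\}}\le Ct(r/\rho)^NX.
\end{equation}
If $x\in B_r$ and $y(x)\ge tr$, then $tr/2\le\delta(x)\le r$. Let $\bar x$ be as in Proposition \ref{decay} and put $R=2r+|\bar x-x|$. Interior estimates and \eqref{zw} give
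\[|w(\bar x)|\le C\Big(\frac R{\delta(x)}\Big)^{n/2}\Big(\frac R\rho\Big)^NX
\le C_t\Big(\frac r\rho\Big)^NX\Big(1+\frac{|\bar x-x|}{\delta(x)}\Big)^{N+n/2}.\]
Since $X\ge da\ge cL^{-N}$, Proposition \ref{decay} applies with $J=1$, and
\begin{equation}\label{thick}
|w|\le C_te^{-ct\Lambda}(r/\rho)^NX\quad\text{in }B_r\cap\{y\ge tr\}.
\end{equation}
The radii $r\ge r_2$ contribute at most $C\rho^N\le Cda$ to the supremum defining $X$. Therefore \eqref{zw}--\eqref{thick} imply
\[X\le Cda+(Ct+C_te^{-ct\Lambda})X.\]
For $t$ small and $\Lambda$ large, this gives $X\le Cda$.

{\bf Step 3.} {\it The contradiction.} By \eqref{ND} and Proposition \ref{order}, there is $x_1\in\partial D_1\cap B_{c_0\rho}$ with $|\partial_nu_1(x_1)|\ge ca$. By (R2), $|\partial_nu_1-\partial_nu_1(x_1)|\le\frac12|\partial_nu_1(x_1)|$ in $\Omega_1\cap B_{4c_1\rho}(x_1)$, for some small $c_1\le c_0$. For $t\le c_1$, consider the slab
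\[S=\{|x'-x_1'|<c_1\rho,\ t\rho<y<2t\rho\}.\]
On $S$, \eqref{zw} gives $|z-w|\ge cda$, and \eqref{thick} gives $|w|\le cda/2$ for large $\Lambda$. Hence $\rho^{-n/2}\|z\|_S\ge ct^{1/2}da$. On the other hand, \eqref{thin} bounds this quantity by $Ct\,da$. For small $t$ this is impossible. Thus $\rho L<\Lambda$, that is, $d<\Lambda^mL^{-m}$.
\end{proof}

\section{Proof of Theorem \ref{doubling} and Proposition \ref{order}.}
In the three lemmas below, constants depend only on $n$ and on the exponent $b$, where it appears.
\begin{lemma}\label{expand}
If $V$ is biharmonic in $B_1$ and $|V|\le(1-|x|)^{-b}$, $b\ge0$, then $V=\sum_jV_j$, where $V_j$ is a homogeneous polynomial of degree $j$ and $|V_j(x)|\le C(1+j)^{b+n}|x|^j$.
\end{lemma}
\begin{proof}
The projection of $V(r\,\cdot)$ on the spherical harmonics of degree $j$ has the form $r^j(Y_j+r^2\widetilde Y_j)$. It is bounded by $C(1+j)^{n-2}(1-r)^{-b}$. Taking $1-r=1/(j+2)$ and $1-r=1/(2j+4)$, we get $|Y_j|+|\widetilde Y_j|\le C(1+j)^{b+n-1}$. Now group the terms by degree.
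\end{proof}

Let $\mathcal T=\{j+\frac{n+1}2:j=1,2,\dots\}$. We shall use the classical estimate
\begin{equation}\label{interior}
\||x|^{-\tau}V\|\le16\||x|^{4-\tau}\Delta^2V\|,\qquad V\in C_c^\infty(\R^n\setminus\{0\}),\ \tau\in\mathcal T.
\end{equation}
To check it, note that on spherical harmonics of degree $j$ the Mellin symbol of $|x|^2\Delta$ is $(s-j)(s+j+n-2)$. Its modulus is at least $1/4$ when $\re s\in\mathbb Z+\frac12$. Apply this twice.

\begin{lemma}[Radial weights]\label{radial}
There is $a=a(n)$ with the following property. Let $(v,q)\in H^1_0\times L^2(\R^n_+)$ solve \eqref{inhom}, with $v,q$ and $f_j\in L^2$ supported in a compact set not containing $0$. Then, for $\tau\in\mathcal T$,
\[\||x|^{-\tau}(\nabla v,q)\|\le C\tau^a\||x|^{-\tau}(|x|f_0,f_1,f_2)\|.\]
\end{lemma}
\begin{proof}
We start from a form of the Lorentz reflection principle. If $(v,q)$ solves the homogeneous system in $B_1^+$ and $v=0$ on $x_n=0$, then
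\[h=v_n-\tfrac12x_nq,\qquad q_0=q+2\partial_nh,\qquad h_l=v_l-\tfrac12x_lq_0+x_n\partial_lh\quad(l<n)\]
are harmonic and vanish on $x_n=0$. Extend them oddly and solve for $v$ and $q$. By interior estimates, $U=(\nabla v,q)$ extends to a biharmonic function in $B_1$, bounded by a fixed power of $(1-|x|)^{-1}$ times $C\|U\|_{B_1^+}$. So Lemma \ref{expand} applies to it.

Now let $(v,q)$ be as in the statement. Write $\tau=j_0+\frac{n+1}2$ and $r_i=e^{i/\tau}$, $i\in\mathbb Z$. Let $U_i=(\nabla v_i,q_i)$ be given by (R1) for the data restricted to $\{r_i\le|x|<r_{i+1}\}$. Let $d_i$ be the norm of $(|x|f_0,f_1,f_2)$ on this shell. Then $\|U_i\|\le Cd_i$ and $(\nabla v,q)=\sum_iU_i$, a finite sum. By the first paragraph, in $B_{r_i}^+$ we have $U_i=\sum_jU_{ij}$, with $U_{ij}$ homogeneous of degree $j$ and
\[|U_{ij}(x)|\le C(1+j)^{b}r_i^{-n/2}d_i(|x|/r_i)^j,\qquad b=b(n).\]
Since $(\nabla v,q)$ vanishes near $0$, we have $\sum_iU_{ij}=0$ for each $j$. Hence
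\[(\nabla v,q)=\sum_iR_i,\qquad R_i=U_i-\sum_{j\le j_0}U_{ij}.\]
For $|x|\le r_{i-1}$, summing over $j>j_0$ gives
\[|x|^{-\tau}|R_i|\le C\tau^{b+1}r_i^{-\tau}d_i\,|x|^{-n/2}(|x|/r_i)^{1/2}.\]
For $|x|\ge r_{i-1}$, the sum over $j\le j_0$ obeys the same bound with exponent $-1/2$ in the last factor, and $|x|^{-\tau}\le er_i^{-\tau}(r_i/|x|)^{1/2}$. Thus, for $l\in\mathbb Z$,
\[\||x|^{-\tau}R_i\|_{\{e^l\le|x|<e^{l+1}\}}\le C\tau^{b+1}e^{-|l-i/\tau|/2}\,r_i^{-\tau}d_i.\]
The row and column sums of the kernel $e^{-|l-i/\tau|/2}$ are at most $C\tau$. Schur's test gives the result with $a=b+2$.
\end{proof}

\begin{lemma}[Linear weights in a strip]\label{strip}
Let $(v,q)\in H^1_0\times L^2(\R^n_+)$ solve \eqref{inhom}, with $v,q$ and $f_j\in L^2$ supported in a compact subset of $\{0\le x_n\le\ell\}$. If $\lambda\ge1$, $\ell|\xi|\le\lambda$ and $\xi_n\ge0$, then
\[\|e^{\xi\cdot x}(v/\ell,\nabla v,q)\|\le C\lambda^{11}\|e^{\xi\cdot x}(\ell f_0,f_1,f_2)\|.\]
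\end{lemma}
\begin{proof}
By scaling, let $\ell=1$. Call $\mathcal D$ the norm on the right. Multiply by $e^{\xi\cdot x}$ and take the Fourier transform in $x'$, with dual variable $\vartheta$.

{\it High frequencies.} Let $(V,Q)$ be the part of $e^{\xi\cdot x}(v,q)$ with $|\vartheta|>\Lambda\lambda$, where $\Lambda\ge1$. Then $\lambda\|V\|\le\|\nabla V\|/\Lambda$. The pair $(V,Q)$ solves \eqref{inhom} with data $\tilde f_j$ in the same frequency range, and
\[\|\tilde f_0\|\le C\lambda(\mathcal D+\|(\nabla V,Q)\|),\qquad\|(\tilde f_1,\tilde f_2)\|\le C\mathcal D+\lambda\|V\|.\]
In this range $\tilde f_0$ is the divergence of a field of norm at most $\|\tilde f_0\|/(\Lambda\lambda)$. So (R1) gives $\|(\nabla V,Q)\|\le C\mathcal D+C\Lambda^{-1}\|(\nabla V,Q)\|$. We fix $\Lambda=\Lambda(n)$ so that the last term is absorbed.

{\it Low frequencies.} Let $|\vartheta|\le\Lambda\lambda$, $\zeta=\vartheta+i\xi'$, $\mu^2=\zeta\cdot\zeta$ and $\re\mu\ge0$. Thus $|\zeta|+|\mu|\le C\lambda$. Write $t=x_n$ and $\partial=d/dt$. For $z$ vanishing on $t>1$, let $Iz$ be its primitive vanishing there, and set
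\[|z|_0=\|e^{\xi_nt}z\|_{L^2(0,\infty)},\qquad|z|_{-1}=|Iz|_0.\]
For $z\in H^1$ and $\beta\in\mathbb C$,
\begin{equation}\label{ode1}
|z|_0\le|(\partial+\beta)z|_0\quad\text{if }\re\beta\le0\text{ or }z(0)=0.
\end{equation}
Indeed, integrate the equation from $t=1$ if $\re\beta\le\xi_n$, and from $t=0$ otherwise. In both cases the weighted kernel is bounded by $1$. In particular $|z|_{-1}\le|z|_0$. Applying \eqref{ode1} with $\beta=-\mu$ to $I(\partial+\mu)z$, and then with $\beta=\mu$ to $z$, we obtain
\begin{equation}\label{ode2}
|z|_0+|\partial z|_0\le C\lambda^2|(\partial^2-\mu^2)z|_{-1}\quad\text{if }z(0)=0.
\end{equation}
Keep the same letters for the tangential Fourier transforms at $\zeta$, and put $\mathcal D_\zeta=|(f_0,f_1,f_2)|_0$. The system becomes
\[(\mu^2-\partial^2)v'+i\zeta q=G',\qquad(\mu^2-\partial^2)v_n+\partial q=G_n,\qquad i\zeta\cdot v'+\partial v_n=f_2,\]
where $v'$ is the tangential part of $v$ and $|G|_{-1}\le C\lambda\mathcal D_\zeta$. Taking the divergence, we find
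\[(\partial-\mu)\big[(\partial+\mu)(q-f_2)-G_n\big]=i\zeta\cdot G'+\mu G_n.\]
By \eqref{ode1}, applied to the primitive of the bracket, $|(\partial+\mu)q|_{-1}\le C\lambda^2\mathcal D_\zeta$. Next, $z=\mu v_n-i\zeta\cdot v'$ vanishes at $t=0$ and satisfies
\[(\mu^2-\partial^2)z=\mu G_n-i\zeta\cdot G'-\mu(\partial+\mu)q.\]
So $|z|_0\le C\lambda^5\mathcal D_\zeta$ by \eqref{ode2}. Since $(\partial+\mu)v_n=z+f_2$ and $v_n(0)=0$, \eqref{ode1} gives $\lambda|v_n|_0+|\partial v_n|_0\le C\lambda^6\mathcal D_\zeta$. From $q=IG_n+\partial v_n-\mu^2Iv_n$ we get $|q|_0\le C\lambda^7\mathcal D_\zeta$. Finally, \eqref{ode2} gives $|v'|_0+|\partial v'|_0\le C\lambda^{10}\mathcal D_\zeta$. Tangential derivatives cost one more factor $\lambda$, and Plancherel's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{doubling}.]
Here constants depend only on $n,\alpha,\Theta$ and on the parameters introduced below. We may assume $\|\nabla u\|_{B_1}=1$ and $p(0)=0$. Put
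\[H(r)=\|(\nabla u,p)\|_{B_r},\qquad N(r)=\log\frac{H(r)}{H(r/2)}.\]
By (R2), $\|\nabla u\|_{B_r}\le H(r)\le C\|\nabla u\|_{B_{2r}}$ for $r\le1/2$.

{\bf Step 1.} {\it For some $B>0$ and all $r\le1/2$,}
\begin{equation}\label{crude}
\|\nabla u\|_{B_r}\ge\exp(-Cr^{-B}),\qquad N(r)\le Cr^{-B}.
\end{equation}
Since $\nabla u$ is bounded in $E\cap B_{1/2}$, a fixed part of its norm there lies at a fixed distance from the graph. By (R3), $\|\nabla u\|_{B_{1/100}(e_n/4)}\ge c$. Join this ball to $B_r$ by $O(\log(1/r))$ balls centered on the $x_n$-axis, with radii proportional to their heights. Iterating the three spheres inequality gives $c\le C\|\nabla u\|_{B_r}^{\theta^{C\log(1/r)}}$, and \eqref{crude} follows.

{\bf Step 2.} {\it Let $0<\kappa\le1/100$. If $\tau\in\mathcal T$, $\tau\ge\tau_0(n,\kappa)$ and $r^\alpha(\log\tau)^{14}\le1$, then}
\begin{equation}\label{three}
H(r/2)\le e^{25\kappa\tau}\big(2^\tau H(r/4)+2^{-\tau}H(r)\big).
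\end{equation}
Rescale so that $r=1$. Then $|\nabla\varphi|\le\eta:=(\log\tau)^{-14}$. Define
\[U=(u,\nabla u,p),\qquad\varrho=|x-\kappa e_n|,\qquad W=\varrho^{-\tau},\qquad y=x_n-\varphi(x'),\]
and the subsets of $E$
\begin{gather*}
\mathcal M=\{\tfrac14-\kappa<\varrho<1-4\kappa\},\\
\mathcal E=\{\tfrac14-4\kappa\le\varrho\le\tfrac14-\kappa\}\cup\{1-4\kappa\le\varrho\le1-\kappa\}.
\end{gather*}
Let $\chi_1$ be a smooth function of $\varrho$, equal to $1$ on $[\frac14-2\kappa,1-3\kappa]$ and supported in $[\frac14-3\kappa,1-2\kappa]$. Set
\[\lambda=64\kappa^{-1}\log\tau,\qquad\ell=\lambda/\tau,\qquad R=\lambda^{12}\ell.\]
For large $\tau$ we have $\eta+\ell\le\kappa/2$, $\tau R^2\le1$ and $\tau\eta R=\eta\lambda^{13}\le1$.

We first estimate $U$ in the layer $\{y<\ell\}$. Use the flattened coordinates $(x',y)$, in which (R4) applies. Let $\chi_0=\chi_1\chi_2$, where $\chi_2(y)$ equals $1$ for $y\le\ell/2$, vanishes for $y\ge\ell$, and has slope at most $C/\ell$. Take functions $\omega_j(x')\ge0$ with supports of diameter at most $CR$, such that $\sum\omega_j^2=1$ and $\sum|\nabla\omega_j|^2\le CR^{-2}$. Put
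\[\Phi=\log W-\kappa\tau y/2,\qquad Z=|u|/\ell+|\nabla u|+|p|.\]
Fix a point $\bar x$ in the support of $\chi=\chi_0\omega_j$, and let $\xi=\nabla\log W(\bar x)-\frac{\kappa\tau}2e_n$. On this support, $\Phi$ differs from $\xi\cdot(x',y)$ by a constant plus $O(\tau R^2+\tau\eta R)=O(1)$. Moreover $\ell|\xi|\le C\lambda$. Since $\bar x_n\le\kappa/2$,
\[\xi_n=\tau\frac{\kappa-\bar x_n}{\varrho(\bar x)^2}-\frac{\kappa\tau}2\ge0.\]
Lemma \ref{strip} and (R4) therefore give
\[\|e^\Phi\chi Z\|\le C\lambda^{11}\big(\eta\|e^\Phi\chi Z\|+\ell\|e^\Phi|\nabla\chi|Z\|\big).\]
Square and sum over $j$. Since $\lambda^{11}(\eta+\ell/R)\le2/\lambda$, the terms containing $\eta$ or $\nabla\omega_j$ are absorbed, and
\[\|e^\Phi\chi_0Z\|\le C\lambda^{11}\ell\,\|e^\Phi|\nabla\chi_0|Z\|.\]
Now $|U|\le Z\le C\tau|U|$ and $\ell|\nabla\chi_0|\le C$. In $\mathcal M$, the gradient $\nabla\chi_0$ is supported where $y\ge\ell/2$. As $e^{\kappa\tau\ell/8}=\tau^8$, we obtain
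\begin{equation}\label{layer}
\|WU\|_{\mathcal M\cap\{y<\ell/4\}}\le C\big(\tau^{-6}\|WU\|_{\mathcal M}+\tau^{10}\|WU\|_{\mathcal E}\big).
\end{equation}

Return to the original coordinates, where $U$ is biharmonic. By mollification, choose a smooth $\chi_3$ equal to $0$ for $y\le\ell/16$ and to $1$ for $y\ge\ell/8$, with $|\nabla^j\chi_3|\le C\ell^{-j}$. Apply \eqref{interior}, centered at $\kappa e_n$, to $\chi_1\chi_3U$. The derivatives of $U$ in $\Delta^2(\chi_1\chi_3U)$ are controlled by interior estimates on balls of radius $1/\tau$, on which $W$ varies by a bounded factor. This gives
\[\|WU\|_{\mathcal M}\le C\tau^4\big(\|WU\|_{\mathcal M\cap\{y<\ell/4\}}+\|WU\|_{\mathcal E}\big).\]
Together with \eqref{layer}, it follows that $\|WU\|_{\mathcal M}\le C\tau^{14}\|WU\|_{\mathcal E}$ for large $\tau$. The inner part of $\mathcal E$ lies in $B_{1/4}$ and the outer part in $B_1$, up to null sets. Using the Poincar\'e inequality for $u$, we get
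\[H(\tfrac12)\le H(\tfrac14)+C\tau^{14}(\tfrac12+\kappa)^\tau
\big[(\tfrac14-4\kappa)^{-\tau}H(\tfrac14)+(1-4\kappa)^{-\tau}H(1)\big].\]
This implies \eqref{three} for large $\tau$.

{\bf Step 3.} {\it For every $b>0$ we have $N(r)\le C_br^{-b}$.} Choose the least $\tau\in\mathcal T$ with $\tau\ge\tau_0$ and
\[(\log2-25\kappa)\tau\ge N(r)+\log2.\]
By \eqref{crude}, $\log\tau\le C\log(1/r)$, so Step 2 applies for all small $r$. The last term of \eqref{three} is then at most $H(r/2)/2$, and hence
\[N(r/2)\le\frac{\log2+25\kappa}{\log2-25\kappa}\,N(r)+C.\]
Choose $\kappa$ so that the fraction is less than $2^b$, and iterate.

{\bf Conclusion.} Take $b=\alpha/(2a)$, with $a$ from Lemma \ref{radial}. Let $(\hat u,\hat p)$ be the flattened solution and $\hat H(s)=\|(\nabla\hat u,\hat p)\|_{B_s^+}$. Then $cH(s/2)\le\hat H(s)\le CH(2s)$.

For small $R$ and $r\le R/4$, take a cutoff $\chi$ equal to $1$ on $\{r\le|x|\le R/2\}$, supported in $\{r/2\le|x|\le R\}$, with $|\nabla\chi|\le C/|x|$. Apply Lemma \ref{radial} to $(\chi\hat u,\chi\hat p)$, using (R4) with $\eta=R^\alpha$. If $\tau^aR^\alpha$ is small enough, the terms containing $\eta$ are absorbed. By the Poincar\'e inequality we are left with
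\begin{equation}\label{last}
s^{-\tau}\hat H(s)\le C_0\tau^a\big[(r/2)^{-\tau}\hat H(r)+(R/2)^{-\tau}\hat H(R)\big],\qquad r\le s\le R/2.
\end{equation}
By Step 3, there is $\tau\in\mathcal T$ with $\tau\le CR^{-b}$ and $C_0\tau^a2^{-\tau}\hat H(R)\le\frac12\hat H(R/4)$. For this $\tau$ we have $\tau^aR^\alpha\le CR^{\alpha/2}$. So we can fix $R$, depending only on $n,\alpha,\Theta$, for which \eqref{last} holds.

Taking $s=R/4$ shows that the second term on the right of \eqref{last} is at most the first. Taking $s=2r$ then gives
\[\hat H(2r)\le2C_0\tau^a4^\tau\hat H(r).\]
A fixed number of iterations proves the theorem for $r\le cR$. For larger $r$ it follows from \eqref{crude}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{order}.]
Integrate along vertical segments of length comparable to $s$ in the charts of $\partial\Omega$. This gives
\[F^{-2}\le\|g\|^2_{L^2(\partial\Omega)}\le Cs^{-1}\|u_i\|^2_{\Omega_i^{cs}}+Cs\|\nabla u_i\|_{\Omega_i}^2.\]
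Fixing $s$ small, we bound $\|u_i\|_{\Omega_i^{cs}}$ from below. By (R3), $\|u_i\|_B\ge c_t$ for every ball $B\subset\Omega_i$ of radius $t$.

Let $x\in\partial D_i$. Since $u_i=0$ on $\partial D_i$, the Poincar\'e inequality bounds $\|\nabla u_i\|_{B_r(x)}$ from below for each fixed $r\le\rho_0/2$. As $\nabla u_i$ is bounded in this ball, a fixed part of that norm lies away from $\partial D_i$. A second use of (R3) proves the first assertion.

After a fixed dilation, Theorem \ref{doubling} now applies at $x$, with $\Theta$ bounded a priori. Only the $C^{1,\alpha}$ bound on $\partial D_i$ has been used. Iterating the doubling inequality, and comparing suprema with $L^2$ norms by (R2), proves the remaining assertions.
\end{proof}

\section{Stability of continuation from Cauchy data.}
\begin{proof}[Proof of Proposition \ref{rough}.]
Extend $w$ and $q=p_1-p_2$ by zero from $\Omega\cap B$ to $B=B_{\rho_0}(P_0)$. Then $w\in H^1(B)$ and $\dive w=0$, and \eqref{error} gives $\|\dive\sigma(w,q)\|_{H^{-1}(B)}\le C\epsilon$. Let $w_0\in H^1_0(B)$ solve the Stokes system with this force, so that $\|w_0\|_B\le C\epsilon$. The function $w-w_0$ is biharmonic in $B$ and of size $O(\epsilon)$ in $L^2(B\setminus\Omega)$. By (R3),
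\begin{equation}\label{seed}
\|w\|_{B^*}\le C\epsilon^\theta
\end{equation}
on a ball $B^*\subset\subset\Omega\cap B_{\rho_0/4}(P_0)$ whose radius and distance from $\partial\Omega$ are fixed.

For small $s$, let $G_s$ be the component of $\{x\in\Omega:\delta(x)>s\}$ that contains a collar of $\partial\Omega$. On $\Omega\cap\partial G_s$ we have $\delta=s$. Each point of this set is joined to $B^*$ by a path in $\overline{G_s}$. Since $\partial\Omega$ is connected and Lipschitz, the path can be kept at a fixed distance from $\partial\Omega$. Hence (R3) and \eqref{seed} give
\[S_s:=\sup_{\Omega\cap\partial G_s}|w|\le C_s\epsilon^{\theta_s}.\]

Let $\chi=\min\{1,\dist(\cdot,G_s)/s\}$, which equals $1$ on $D_1\cup D_2$. Its gradient is supported within distance $s$ of $\Omega\cap\partial G_s$, in a set of measure at most $Cs$. On this set one of the $u_i$ is $O(s)$ at each point, so $|u_1|\le Cs+S_s$. Testing the equation for $u_1$ with $\chi u_1$, and normalizing $p_1$, we find
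\begin{equation}\label{cut}
\int_{D_2\setminus D_1}|\nabla u_1|^2\le\int_{\Omega_1}|\nabla\chi||u_1|(|\nabla u_1|+|p_1|)\le C(s+S_s).
\end{equation}
The same holds with the indices exchanged. As $S_s\le Cs+\sup_\Sigma|w|$, letting $s\to0$ proves \eqref{energy}.

Now choose first $s$ and then $\epsilon$ small in \eqref{cut}, and use Proposition \ref{order}. For every $t>0$, if $\epsilon$ is small enough, neither $D_1\setminus D_2$ nor $D_2\setminus D_1$ contains a ball of radius $t$. A ball of radius $d$ centered on one boundary misses the other boundary, so one of these differences contains a ball of radius $c\min\{d,\rho_0\}$. Hence $d\to0$.

Let $x_1\in\partial D_1$ and $x_2\in\partial D_2$ with $|x_1-x_2|\le d\le t^{1+\alpha}$. In $B_t(x_1)$ each body agrees with a half-space up to a layer of width $Ct^{1+\alpha}$. If the outer normals at $x_1$ and $x_2$ differed by more than a large multiple of $t^\alpha$, one of the differences would contain a ball of radius $t^{1+\alpha}$. This is excluded for small $\epsilon$. Fixing $t$ small, we obtain the graph representation from the implicit function theorem.
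\end{proof}

\begin{lemma}\label{parab}
Let $0<\gamma\le1$, $M,\rho>0$ and $N\ge0$. There are $r_1,y_0,c,C>0$, depending only on these numbers and $n$, with the following property. Let $V$ be biharmonic in $\mathcal P=\{x\in B_\rho:x_n>M|x'|^{1+\gamma}\}$, let $0<y\le y_0$ and $\Lambda\ge0$, and suppose that
\[|V(x)|\le A(1+|x|/y)^N\ \text{ in }\mathcal P,\qquad|V|\le Ae^{-\Lambda}\ \text{ in }B_{r_1/8}(r_1e_n/2).\]
Then $|V(2ye_n)|\le CAe^{-cy\Lambda}$.
\end{lemma}
\begin{proof}
Consider the planar domain and the disc
\[\mathcal O=\{z\in\mathbb C:|z|<r_1,\ \re z>(4M+1)|z|^{1+\gamma/3}\},\qquad Q=\{|z-r_1/2|\le r_1/32\}.\]
Take $r_1<1$ so small that $Q\subset\mathcal O$, $B_{r_1/8}(r_1e_n/2)\subset\mathcal P$ and $4r_1^{2/3}\le\rho$. Take $y_0\le r_1/32$ with $16My_0^\gamma\le1$.

For $y\le s\le r_1^{2/3}$, the ball with center $(y+s)e_n$ and radius $R=y+s-4Ms^{1+\gamma}$ lies in $\mathcal P\cap B_{4s}$. By Lemma \ref{expand}, $f(z)=V((y+z)e_n)$ extends holomorphically to the disc $|z-s|<R$, where
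\[|f(z)|\le CA\Big(\frac sy\Big)^N\Big(\frac{R}{R-|z-s|}\Big)^{n+1}.\]
These extensions agree on overlaps, because the discs are centered on the real axis.

Given $z\in\mathcal O$, choose $s=\max\{y,\min\{|z|^2/y,|z|^{1-\gamma/3}\}\}$. Then
\begin{gather*}
|z-s|\le s-\re z+\frac{|z|^2}{2s},\qquad
\frac{|z|^2}{s}\le y+|z|^{1+\gamma/3},\\
s^{1+\gamma}\le y^{1+\gamma}+|z|^{1+\gamma/3}.
\end{gather*}
It follows that $R-|z-s|\ge y/4$. Since $s/y\le|1+z/y|^2$, the function
\[f(z)(1+z/y)^{-2(N+n+1)}\]
is holomorphic and bounded by $CA$ in $\mathcal O$. By Lemma \ref{expand} in $B_{r_1/8}(r_1e_n/2)$, it is bounded by $CAe^{-\Lambda}$ on $Q$.

The domain $\mathcal O\setminus Q$ does not depend on $y$ and is of class $C^{1,\gamma/3}$ near $0$. By Hopf's lemma, the harmonic measure of $\partial Q$ at $z=y$ is at least $cy$. The two constants theorem gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}.]
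Write $\delta=\delta(x)$ and take adapted coordinates at a point of $\Sigma$ nearest to $x$. Then $x=\delta e_n$ and $\varphi_i(0)\le0$. One of the gradients $\nabla\varphi_i(0)$ vanishes. By interpolation, the other has size at most $Cd^{\alpha/2}\le C\delta^\gamma$, where $\gamma=\alpha/(2J)$. Since $\delta^\gamma|\bar x'|\le\delta^{1+\gamma}+|\bar x'|^{1+\gamma}$, for $y_0$ small we have
\[\max_i\varphi_i(\bar x')\le\delta/4+M|\bar x'|^{1+\gamma},\]
with $M$ bounded a priori. Translate the set $\mathcal P$ of Lemma \ref{parab}, with $\rho=\rho_1/8$, by $\delta e_n/2$. The translated set lies at distance at least $\delta/8$ from both bodies. So the first hypothesis of the lemma holds for $y=\delta/4$, with $CA$ in place of $A$.

The ball in the second hypothesis lies in $\Omega_1^s$ for a fixed small $s$. This set is connected and contains $B^*$. When $d<s/2$ it stays at distance at least $s/2$ from $\partial D_2$, and therefore lies in $\Omega_2$. By (R3) and \eqref{seed}, $|V|\le C\epsilon^{\theta'}$ on that ball for some $\theta'>0$. If $A\ge\epsilon^{\theta'/2}$, the lemma applies with $\Lambda=\theta'L/2$ and proves the claim.
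\end{proof}

\section{Proof of Theorem \ref{lower}.}
Constants may now depend on $\Omega$ and $D_0$, and we normalize $g$ as before. Let $D^*$ be a thin smooth neighborhood of $\overline{D_0}$, with $\Omega\setminus\overline{D^*}$ connected. Cover $\partial D^*$ with finitely many balls $B_r(x_l)$ such that $B_{5r}(x_l)\subset\subset\Omega\setminus\overline{D_0}$.

For a large integer $j$, let $\Pi_ju$ be the list of the Taylor polynomials of degree $j$ of $u$ at the points $x_l$. For biharmonic $u$ these polynomials are biharmonic. So $\Pi_j$ takes values in a space of dimension $N\le Cj^{n-1}$.

With $\eta=c/j$, choose $N+1$ points $z_i\in\partial D_0$ at mutual distance at least $4\eta$. Fix $\chi\in C_c^\infty(B_1)$ with $\chi(0)=1$. For $t\in[-1,1]^{N+1}$, let $D_t$ be bounded by the normal graph over $\partial D_0$ of
\[h_t(x)=\eta^m\sum_it_i\,\chi\Big(\frac{x-z_i}\eta\Big).\]
These functions are bounded in $C^{k,\alpha}$ and tend to $0$ in $C^k$ as $j\to\infty$. Hence the $D_t$ satisfy (2) with fixed constants.

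The corresponding solutions $u_t$ are bounded in $H^1(\Omega)$. If $t_\iota\to t$, every weak limit of $u_{t_\iota}$ solves \eqref{stokes} for $D_t$, and so equals $u_t$. By interior estimates, $t\mapsto\Pi_ju_t$ is continuous. The Borsuk--Ulam theorem gives a point $t$ on the boundary of the cube with
\[\Pi_ju_t=\Pi_ju_{-t}.\]
Some $|t_i|$ equals $1$, and the graphs have small slope. Therefore
\[d_{\mathcal H}(\partial D_t,\partial D_{-t})\ge\eta^m=cj^{-m}.\]

The function $w=u_t-u_{-t}$ is bounded in $B_{4r}(x_l)$, and its Taylor expansion at $x_l$ starts at degree $j+1$. Lemma \ref{expand} and interior estimates give $|w|+|\nabla w|\le Ce^{-cj}$ near $\partial D^*$. Since $w=0$ on $\partial\Omega$, we can apply (R1) in $\Omega\setminus\overline{D^*}$. After adding a constant to one pressure, it gives
\[\|\sigma(u_t,p_t)\nu-\sigma(u_{-t},p_{-t})\nu\|_{H^{-1/2}(\partial\Omega)}\le Ce^{-cj}.\]
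Choosing $j$ to be a suitable multiple of $|\log\epsilon|$, rounded up, completes the proof. \qed

\end{document}
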